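\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\Reg}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypo}[theorem]{Hypothesis}

\title[Approximate controllability of the Kelvin--Voigt equation]{Approximate controllability of the Kelvin--Voigt wave equation with variable coefficients by one localized force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the approximate controllability of the Kelvin--Voigt equation $\rho y_{tt}-\dv(E\nabla y+\eta\nabla y_t)=\mathbf 1_\omega h$ with smooth positive coefficients, in a bounded domain of any dimension. When $a=E/\eta$ is constant, the equation is known to be approximately controllable from every open set $\omega$. We give a necessary and sufficient condition for variable $a$, under a generic hypothesis on its critical points. The condition is that, for almost every $\alpha$, each component of the level set $\{a=\alpha\}$ can be reached from $\omega$ without crossing that level set, and the regions which it cuts off from $\omega$ are not resonant. The second requirement is automatic for all but countably many multiples of the density. The proof is a spectral analysis of the continuous branch of the spectrum.

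The necessity holds for all smooth coefficients. It shows that unique continuation fails, even in infinite time and for polynomial coefficients arbitrarily close to constants: there are nonzero solutions of finite energy which remain supported in a fixed small ball.
\end{abstract}

\keywords{Kelvin--Voigt equation, approximate controllability, unique continuation, continuous spectrum, degenerate elliptic equations.}
\subjclass[2020]{93B05, 93B60, 35B60, 74D05.}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The system under study}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with $C^\infty$ boundary, and let $\omega\subset\Omega$ be open and nonempty. Small vibrations of a Kelvin--Voigt body, driven by a force $h$ in $\omega$, are described by
\begin{equation}\label{main}
\begin{cases}
\rho\, y_{tt}-\dv(E\nabla y+\eta\nabla y_t)=\mathbf 1_\omega h&\text{in }(0,T)\times\Omega,\\
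y=0&\text{on }(0,T)\times\partial\Omega,\\
y(0)=y_0,\quad y_t(0)=y_1&\text{in }\Omega.
\end{cases}
\end{equation}
The density $\rho$, the stiffness $E$ and the viscosity $\eta$ are positive functions in $C^\infty(\overline\Omega)$. The main role is played by the \emph{relaxation rate}
\[
a:=E/\eta .
\]

\begin{definition}
The system \eqref{main} is approximately controllable at time $T>0$ if, for every $(y_0,y_1)\in H^1_0(\Omega)\times L^2(\Omega)$, the states $(y(T),y_t(T))$ obtained with $h\in L^2((0,T)\times\omega)$ are dense in $H^1_0(\Omega)\times L^2(\Omega)$.
\end{definition}

By duality, this asks whether a free solution that vanishes in $(0,T)\times\omega$ is zero. The spectrum of the equation has a parabolic branch, which tends to $-\infty$, and a slow branch, which describes creep. If $a$ is constant, the variables separate, the slow branch is a sequence of eigenvalues tending to $-a$, and the answer is positive for every $\omega$ and $T$. If $a$ varies, the slow branch becomes continuous spectrum and this argument is lost. Our aim is to decide the question in that case.

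\subsection{Level sets and functional spaces}\label{sec-geom}
A \emph{critical value} means a critical value of $a|_\Omega$ or of $a|_{\partial\Omega}$. By Sard's theorem, these form a compact null set, which contains the minimum and the maximum of $a$ on $\overline\Omega$. The other elements of $a(\Omega)$ are the \emph{regular levels}. They form an open set $\Reg\subset(0,\infty)$.

Fix $\alpha\in\Reg$ and set $\Sigma_\alpha=\{x\in\Omega:a(x)=\alpha\}$. There are $\varepsilon_0>0$ and a smooth vector field $Y$ on $\overline\Omega$, tangent to $\partial\Omega$, such that $Y\cdot\nabla a=1$ where $|a-\alpha|\le\varepsilon_0$. Its flow identifies
\begin{equation}\label{collar}
\{x\in\overline\Omega:|a(x)-\alpha|<\varepsilon_0\}\simeq(-\varepsilon_0,\varepsilon_0)\times\overline{\Sigma_\alpha},
\end{equation}
the first coordinate being $a-\alpha$. We call \eqref{collar} the \emph{collar}. The components of $\Sigma_\alpha$ are called \emph{sheets}, and those of $\Omega\setminus\Sigma_\alpha$ are called \emph{cells}. Both are finite in number, and the cells are Lipschitz domains. Each sheet borders exactly two cells, one in $\{a<\alpha\}$ and one in $\{a>\alpha\}$.

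For a cell $U$, let $H^1_*(U)$ be the space of $w\in H^1(U)$ with zero trace on $\partial U\cap\partial\Omega$. No condition is imposed on the sheets. We set
\[
B^U_\alpha(w,z)=\int_U\big(\eta(a-\alpha)\nabla w\cdot\nabla z+\alpha^2\rho\,wz\big),\qquad
K(U)=\{w\in H^1_*(U):B^U_\alpha(w,z)=0\ \ \forall z\in H^1_*(U)\}.
\]

\begin{definition}
Let $\alpha\in\Reg$.
\begin{itemize}
\item A cell is \emph{hidden} if it does not meet $\omega$. A sheet is \emph{hidden} if both cells that it borders are hidden.
\item A cell $U$ is \emph{resonant} if $K(U)\ne\{0\}$. This can only happen when $a<\alpha$ in $U$.
\item The level $\alpha$ is \emph{blind} if it has a hidden sheet or a hidden resonant cell.
\end{itemize}
\end{definition}

Thus a sheet is hidden when every path in $\Omega$ from $\omega$ to it meets another sheet of the same level first.

\subsection{Notations}
We write $L_\alpha=-\dv(\eta(a-\alpha)\nabla\,\cdot\,)+\alpha^2\rho$, and $B_\alpha$ for the bilinear form above with $\Omega$ in place of $U$. The first component of a pair $X=(u,v)$ is denoted by $\pi X=u$. The state space is complexified, which does not affect controllability. Constants $C$ never depend on the small parameters $\delta,\varepsilon,\tau$.

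\subsection{Main results}
The negative result requires no further assumption.

\begin{theorem}[Lack of controllability]\label{thm-neg}
Suppose that the set of blind levels is not Lebesgue negligible. Then the free equation has an infinite-dimensional space of solutions $y\in C^\infty(\R;H^1_0(\Omega))$ that vanish in $\R\times\omega$. For every $T>0$, the closure of the space of states reachable from rest at time $T$ has infinite codimension.
\end{theorem}

For the converse, we restrict the critical points of $a$.

\begin{hypo}\label{hyp}
The set of critical values is at most countable, and every connected component of $\{x\in\Omega:\nabla a(x)\ne0\}$ meets $\omega$.
\end{hypo}

This holds when $a$ is constant. For $n\ge2$, it holds for every $\omega$ when $a$ has finitely many critical points in $\Omega$ and at most countably many critical values. In particular, it holds for an open dense set of $a$ in $C^\infty(\overline\Omega)$.

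\begin{theorem}[Characterization]\label{thm-pos}
Under Hypothesis \ref{hyp}, the following are equivalent.
\begin{itemize}
\item[(i)] The system \eqref{main} is approximately controllable at some time $T>0$.
\item[(ii)] It is approximately controllable at every time $T>0$.
\item[(iii)] The set of blind levels is Lebesgue negligible.
\end{itemize}
\end{theorem}

Resonance is exceptional, so the criterion is usually purely geometric.

\begin{corollary}[Geometric criterion]\label{cor-geom}
There is a countable set $\mathcal K\subset(0,\infty)$, independent of $\omega$, such that the following holds for the system with density $\kappa\rho$, $\kappa\notin\mathcal K$.
\begin{itemize}
\item[(i)] Under Hypothesis \ref{hyp}, it is approximately controllable if and only if almost every regular level has no hidden sheet.
\item[(ii)] Let $n\ge2$, and let $a$ have finitely many critical points in $\Omega$ and at most countably many critical values. Then it is approximately controllable from every nonempty open set if and only if $\{a<\alpha\}$ and $\{a>\alpha\}$ are connected for all $\alpha\in\Reg$.
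\end{itemize}
\end{corollary}

For instance, take $a=1+\varepsilon x_n$ with $\varepsilon\neq0$ small. A convex body is controllable from any open set when $\kappa\notin\mathcal K$. A U-shaped body with vertical arms is never controllable from a small ball near the top of one arm.

\begin{corollary}[Solutions that do not spread]\label{cor-loc}
Let $\overline{B(x_0,2r)}\subset\Omega$ and suppose that
\begin{equation}\label{moat}
\max_{|x-x_0|=r}a<\min\Big\{a(x_0),\ \min_{|x-x_0|=2r}a\Big\}.
\end{equation}
Then the free equation has an infinite-dimensional space of solutions $y\in C^\infty(\R;H^1_0(\Omega))$ supported in $\R\times\overline{B(x_0,2r)}$. This applies, for every $\varepsilon>0$, to
\[
\rho=\eta=1,\qquad E=1+\varepsilon\big(|x-x_0|^2-r^2\big)^2 .
\]
\end{corollary}

Consequently, unless $\omega$ is dense in $\Omega$, the controllability of the equation with constant coefficients is destroyed by arbitrarily small polynomial perturbations. Moreover, condition \eqref{moat} persists under uniformly small changes of $a$.

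\subsection{Literature on the controllability of the Kelvin--Voigt equation}
Rosier and Rouchon \cite{RR} studied the one-dimensional equation with constant coefficients and a boundary control. They showed that it is approximately controllable, although the accumulation of eigenvalues rules out spectral controllability. The same obstruction prevents null controllability of the compressible Navier--Stokes system, linearized at rest, by a localized force; see Chowdhury, Ramaswamy and Raymond \cite{CRR}.

Martin, Rosier and Rouchon \cite{MRR} restored null controllability in one dimension by moving the control region. Chaves-Silva, Rosier and Zuazua \cite{CSRZ} extended this to all dimensions. Warma and Zamorano \cite{WZ} proved approximate controllability for a fractional version controlled from the exterior. In all these works the viscous operator is a constant multiple of the elastic one.

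For variable coefficients in one dimension, Guo, Wang and Zhang \cite{GWZ} showed that the continuous spectrum is an interval. Carleman estimates for Kelvin--Voigt systems with variable coefficients have been developed for inverse problems; see \cite{IY}. To our knowledge, approximate controllability from a fixed region was undecided for nonconstant $E/\eta$, even when $n=1$. The closest work we know is that of Brown, Marletta, Naboko and Wood \cite{BMNW}, who determine in several cases the subspace seen from the boundary for a related ordinary differential operator, the Hain--L\"ust operator.

\subsection{Our approach and the contribution of this work}
For operators with a complete set of root vectors, Fattorini's criterion \cite{Fat} reduces approximate controllability to the observation of eigenvectors. Under Hypothesis \ref{hyp} every eigenvector of our system is observed (Proposition \ref{prop-N}), and yet controllability can fail. The reason lies in the singular modes $e^{-\alpha t}w(x)$, where $L_\alpha w=0$. Since $L_\alpha$ degenerates on $\Sigma_\alpha$, such a mode may jump across a sheet and have a logarithmic singularity there. Modes of this kind are classical in the theory of cold plasmas \cite{Bar}. A blind level carries a mode that vanishes in $\omega$, and we show that averaging these modes in $\alpha$ produces solutions of finite energy.

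For the positive result, we show that the generator is self-adjoint on the unobservable subspace for a suitable scalar product. The use of indefinite forms for damped systems is well established; see \cite{LS,JTW}. We then estimate unobservable states whose spectrum lies in an interval of length $2\delta$. In a weak sense, they have size $O(\delta^{1/2})$ at every regular level and $O(\delta)$ at every level that is not blind. The first bound eliminates the singular spectrum, and the second eliminates the absolutely continuous spectrum.

\subsection{Paper organization}
\begin{itemize}
\item[--] Section \ref{sec-wp} contains the well-posedness and the dual formulation.
\item[--] Section \ref{sec-short} states the spectral facts that we need. Their proofs are postponed to Section \ref{sec-detail}.
\item[--] Section \ref{sec-est} gives the two estimates on unobservable states.
\item[--] Section \ref{sec-neg} proves Theorem \ref{thm-neg} and Corollary \ref{cor-loc}.
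\item[--] Section \ref{sec-pos} proves Theorem \ref{thm-pos} and Corollary \ref{cor-geom}.
\item[--] Section \ref{sec-rem} collects some remarks. Appendix \ref{app-wp} proves the well-posedness, and Appendix \ref{app-cl} states the classical theorems that we use.
\end{itemize}

\section{Well-posedness of the system}\label{sec-wp}

Let $H=H^1_0(\Omega)\times L^2(\Omega)$, with $\|(u,v)\|^2=\int_\Omega(E|\nabla u|^2+\rho|v|^2)$, and define
\[
\A(u,v)=\big(v,\ \rho^{-1}\dv(E\nabla u+\eta\nabla v)\big),\qquad
D(\A)=\{(u,v)\in H^1_0(\Omega)^2:\dv(E\nabla u+\eta\nabla v)\in L^2(\Omega)\}.
\]
Then \eqref{main} reads $X'=\A X+(0,\rho^{-1}\mathbf 1_\omega h)$. We also introduce the Hermitian forms
\[
G_0(X,X')=\int_\Omega\big(\eta\nabla u\cdot\nabla\bar u'+\rho(u\bar v'+v\bar u')\big),\qquad
G_1(X,X')=\int_\Omega\big(\rho v\bar v'-E\nabla u\cdot\nabla\bar u'\big),
\]
where $X=(u,v)$ and $X'=(u',v')$. The next lemma is proved in Appendix \ref{app-wp}.

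\begin{lemma}\label{lem-wp}
The operator $\A$ generates an analytic semigroup of contractions on $H$. It has a bounded inverse $R$, and the second component of $RX$ is $\pi X$. Moreover, $R$ is symmetric for $G_0$ and for $G_1$.
\end{lemma}

Define the \emph{unobservable subspace}
\[
\N=\{X\in H:\ \pi R^kX=0\text{ in }\omega\text{ for all }k\ge0\}.
\]
It is closed and invariant under $R$.

\begin{lemma}\label{lem-dual}
Let $T>0$. Then $X\in\N$ if and only if the second component of $e^{t\A}X$ vanishes in $\omega$ for $0<t<T$. The closure of the space reachable from rest at time $T$ has codimension $\dim\N$. In particular, \eqref{main} is approximately controllable at time $T$ if and only if $\N=\{0\}$.
\end{lemma}

\begin{proof}
By analyticity, the second component of $e^{t\A}X$ vanishes in $\omega$ on $(0,T)$ if and only if it does so for all $t>0$. By the Laplace transform, this means that the second component of $(s-\A)^{-1}X$ vanishes in $\omega$ for $\Re s>0$. Expanding the resolvent at $s=0$, we see that this is equivalent to $X\in\N$.

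Let $\mathcal J(u,v)=(-u,v)$, so that $G_1(X,X')=\langle\mathcal JX,X'\rangle$. The symmetry of $R$ for $G_1$ gives $\A^*=\mathcal J\A\mathcal J$. By Duhamel's formula, a state $X'$ is orthogonal to all reachable states exactly when the second component of $e^{t\A^*}X'$ vanishes in $(0,T)\times\omega$. Hence this orthogonal complement is $\mathcal J\N$.
\end{proof}

\section{A short description of the spectral properties}\label{sec-short}

\subsection{The operator on the unobservable subspace}

\begin{proposition}\label{prop-N}
Assume Hypothesis \ref{hyp}.
\begin{itemize}
\item[(i)] The space $\N$ contains no eigenvector of $R$.
\item[(ii)] There is a scalar product $[\cdot,\cdot]$ on $\N$, equivalent to that of $H$, for which $R|_\N$ is self-adjoint.
\end{itemize}
\end{proposition}

Under Hypothesis \ref{hyp}, the operator $S:=-(R|_\N)^{-1}$ is therefore self-adjoint in $\N$ and has no eigenvalue. It coincides with $-\A$ on its domain.

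\subsection{The degenerate elliptic problem}

\begin{lemma}[Solvability in a cell]\label{lem-cell}
Let $\alpha\in\Reg$ and let $U$ be a cell. Then $K(U)$ has finite dimension. If $f\in L^2(U)$ satisfies $\int_Ufw=0$ for all $w\in K(U)$, there is $Z\in H^1_*(U)$ such that
\[
B^U_\alpha(Z,z)=\int_Ufz\qquad\text{for all }z\in H^1_*(U).
\]
\end{lemma}

\begin{lemma}[Continuation from a level set]\label{lem-uc}
Let $x_0\in\Omega$ satisfy $a(x_0)=\alpha$ and $\nabla a(x_0)\ne0$, and let $O$ be a small ball centred at $x_0$. Suppose that $w\in H^1(O\cap\{a<\alpha\})$ solves $L_\alpha w=0$ and has zero trace on $O\cap\{a=\alpha\}$. Then $w=0$ near $x_0$.
\end{lemma}

\subsection{Logarithmic singularities}
For $\alpha\in\Reg$, a real $\varphi\in C_c^\infty(\Omega)$ and small $\delta>0$, set
\begin{gather*}
\ell=\varphi\log|a-\alpha|,\qquad \ell_\delta=\varphi\log\max(|a-\alpha|,\delta),\\
F=\eta\varphi\nabla a+\eta(a-\alpha)\log|a-\alpha|\,\nabla\varphi,\qquad g_\varphi=-\dv F+\alpha^2\rho\,\ell .
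\end{gather*}

\begin{lemma}\label{lem-log}
With this notation, the following hold.
\begin{itemize}
\item[(i)] The function $g_\varphi$ belongs to $L^2(\Omega)$, and $L_\alpha\ell=g_\varphi$ in the sense of distributions.
\item[(ii)] We have $\|\ell_\delta\|_{H^1}\le C\delta^{-1/2}$ and
\[
\Big|B_\alpha(u,\ell_\delta)-\int_\Omega g_\varphi u\Big|\le C\delta^{1/2}\|u\|_{H^1}\qquad\text{for all }u\in H^1_0(\Omega).
\]
\item[(iii)] For every real $f\in L^2(\Omega)$ there is $\varphi$ such that $\int_U(f-g_\varphi)w=0$ for all cells $U$ and all $w\in K(U)$.
\end{itemize}
\end{lemma}

\section{Estimates on the unobservable states}\label{sec-est}

We assume Hypothesis \ref{hyp} in this section. For $\alpha\in\R$ and $0<\delta\le1$, let
\[
J_\delta=[\alpha-\delta,\alpha+\delta],\qquad \N_\delta=\mathbf 1_{J_\delta}(S)\N .
\]
If $X\in\N_\delta$, then $\A X=-SX$ and $\A^2X=S^2X$. The second component of $X$ is thus $-\pi SX$, and that of $\A X$ is $\pi S^2X$. The definition of $\A$ now gives
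\begin{equation}\label{star}
\dv\big(\eta(a\nabla\pi X-\nabla\pi SX)\big)=\rho\,\pi S^2X .
\end{equation}
Testing \eqref{star} with $z\in H^1_0(\Omega)$, we obtain
\[
B_\alpha(\pi X,z)=\int_\Omega\eta\,\nabla\pi(S-\alpha)X\cdot\nabla z-\int_\Omega\rho\,z\,\pi(S^2-\alpha^2)X .
\]
By the spectral theorem, it follows that
\begin{equation}\label{quasi}
|B_\alpha(\pi X,z)|\le C\delta\,\|X\|\,\|z\|_{H^1}\qquad\text{for }X\in\N_\delta,\ z\in H^1_0(\Omega).
\end{equation}

\subsection{Propagation up to the level set}

\begin{lemma}\label{lem-supp}
If $X\in\N_\delta$, then $\pi X$ vanishes on every component of $\{x\in\Omega:|a(x)-\alpha|>2\delta\}$ that meets $\omega$.
\end{lemma}

\begin{proof}
Put $u_k=\pi\big((S-\alpha)/(2\delta)\big)^kX$ for $k\ge0$. Then $\|u_k\|_{H^1}\le C2^{-k}\|X\|$ and $u_k=0$ in $\omega$. Hence $\mathbf u=(u_k)_{k\ge0}$ belongs to $H^1_0(\Omega;\ell^2)$ and vanishes in $\omega$.

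Let $\sigma$ be the backward shift on $\ell^2$, which has norm one. Applying \eqref{star} to each $\big((S-\alpha)/(2\delta)\big)^kX$, we find
\[
\dv(M\nabla\mathbf u)=\rho(\alpha+2\delta\sigma)^2\mathbf u,\qquad M(x)=\eta(x)\big(a(x)-\alpha-2\delta\sigma\big).
\]
Where $|a-\alpha|>2\delta$, the operator $M(x)$ is invertible and its inverse is smooth in $x$. In that region,
\[
\Delta\mathbf u=M^{-1}\big(\rho(\alpha+2\delta\sigma)^2\mathbf u-\nabla M\cdot\nabla\mathbf u\big).
\]
So $\mathbf u\in H^2_{\rm loc}$ and $|\Delta\mathbf u|\le C(|\mathbf u|+|\nabla\mathbf u|)$ locally there. Theorem \ref{cl-uc} concludes the proof.
\end{proof}

\subsection{The two estimates}

\begin{proposition}\label{prop-est}
Let $\alpha\in\Reg$ and let $f\in L^2(\Omega)$ be real. There is $C=C(\alpha,f)$ such that, for all small $\delta$ and all $X\in\N_\delta$,
\begin{equation}\label{est-half}
\Big|\int_\Omega f\,\pi X\Big|\le C\delta^{1/2}\|X\|.
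\end{equation}
If $\alpha$ is not blind, then moreover
\begin{equation}\label{est-one}
\Big|\int_\Omega f\,\pi X\Big|\le C\delta\,\|X\|.
\end{equation}
\end{proposition}

\begin{proof}
Write $u=\pi X$ and $\Lambda_\delta=\{x\in\Omega:|a(x)-\alpha|\le2\delta\}$.

\smallskip
\noindent{\bf Step 1. Proof of \eqref{est-half}.}
Choose $\varphi$ as in Lemma \ref{lem-log}(iii). By \eqref{quasi} and Lemma \ref{lem-log}(ii),
\[
\Big|\int_\Omega g_\varphi u\Big|\le|B_\alpha(u,\ell_\delta)|+C\delta^{1/2}\|X\|\le C\delta^{1/2}\|X\|.
\]
Next, apply Lemma \ref{lem-cell} to $f-g_\varphi$ in every cell. This gives a function $Z$, which belongs to $H^1_*(U)$ on each cell $U$ and may jump across the sheets, such that
\[
\int_\Omega(f-g_\varphi)u=\sum_UB^U_\alpha(u,Z).
\]
The trace inequality on the slices of the collar gives $\|Z\|_{L^2(\Lambda_\delta)}\le C\delta^{1/2}$.

Let $\theta=\theta_0(|a-\alpha|/\delta)$, where $\theta_0$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $\theta Z\in H^1_0(\Omega)$. Both $\theta Z$ and $(1-\theta)Z$ have $H^1$ norm at most $C\delta^{-1/2}$ on each cell. By \eqref{quasi},
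\[
|B_\alpha(u,\theta Z)|\le C\delta^{1/2}\|X\|.
\]
The function $(1-\theta)Z$ is supported in $\Lambda_\delta$, where $|a-\alpha|\le2\delta$. Hence
\[
|B^U_\alpha(u,(1-\theta)Z)|\le C\delta\cdot\delta^{-1/2}\|\nabla u\|_{L^2}+C\|u\|_{L^2}\|Z\|_{L^2(\Lambda_\delta)}\le C\delta^{1/2}\|X\|.
\]
Adding these bounds proves \eqref{est-half}.

\smallskip
\noindent{\bf Step 2. Proof of \eqref{est-one}.}
Let $D$ be the union of the cells that meet $\omega$, and $W$ the union of the hidden cells. For a cell $U\subset D$ and small $\delta$, the set $U\setminus\Lambda_\delta$ is connected, by \eqref{collar}, and it meets $\omega$. Lemma \ref{lem-supp} gives $u=0$ in $D\setminus\Lambda_\delta$. Poincar\'e's inequality along the lines of the collar then yields
\begin{equation}\label{thin}
\|u\|_{L^2(D)}\le C\delta\|\nabla u\|_{L^2}.
\end{equation}

No hidden cell is resonant, so we may apply Lemma \ref{lem-cell} to $f$ in each hidden cell. This defines a function $Z$ on $W$. No sheet is hidden, so across each sheet bordering $W$ lies a cell of $D$. We extend $Z$ across these sheets by even reflection in the first collar coordinate, followed by a cut-off. The result is a function $Z\in H^1_0(\Omega)$, independent of $\delta$, and
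\[
\int_\Omega fu=\int_Dfu+B_\alpha(u,Z)-\sum_{U\subset D}B^U_\alpha(u,Z).
\]
The first term is $O(\delta\|X\|)$ by \eqref{thin}, and so is the second by \eqref{quasi}. The same bound holds for the last sum, by \eqref{thin} and because $\nabla u=0$ in $D\setminus\Lambda_\delta$.
\end{proof}

\section{Lack of controllability: superposition of singular modes}\label{sec-neg}

Hypothesis \ref{hyp} is not used in this section. For each ball $B$ with rational centre, rational radius and closure in $\Omega$, fix a smooth function that is positive in $B$ and zero outside. Let $\mathcal D$ be the countable set formed by these functions and by $0$.

\subsection{The singular modes}

\begin{lemma}\label{lem-mode}
Let $\alpha$ be a blind level. There are $\varphi\in\mathcal D$ and a real function $r$, belonging to $H^1_*(U)$ on every cell $U$, such that
\[
w=r+\varphi\log|a-\alpha|
\]
is nonzero, vanishes in $\omega$, and solves $L_\alpha w=0$ in the sense of distributions in $\Omega$.
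\end{lemma}

\begin{proof}
Since $a-\alpha$ vanishes on the sheets, any such $r$ satisfies
\begin{equation}\label{broken}
\int_\Omega r\,L_\alpha\psi=\sum_UB^U_\alpha(r,\psi)\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
If some hidden cell $U$ is resonant, take $\varphi=0$ and let $r$ be a nonzero real element of $K(U)$, extended by zero.

Otherwise there is a hidden sheet $\Gamma$, and the two cells $U^\pm$ that it borders are not resonant. Choose $\varphi\in\mathcal D$ supported in the open set $U^-\cup\Gamma\cup U^+$ and positive somewhere on $\Gamma$. Define $r$ in $U^\pm$ by Lemma \ref{lem-cell} with $f=-g_\varphi$, and set $r=0$ in the other cells. Then $w=0$ in $\omega$, and $L_\alpha w=0$ by \eqref{broken} and Lemma \ref{lem-log}(i). Finally $w\ne0$, because $\varphi\log|a-\alpha|\notin H^1(U^+)$.
\end{proof}

\subsection{Proof of the negative results}

\begin{proof}[\bf Proof of Theorem \ref{thm-neg}]
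The proof has three steps.

\smallskip
\noindent{\bf Step 1. A measurable family of modes.}
Fix a compact interval $I\subset\Reg$ with rational endpoints, a function $\varphi\in\mathcal D$, an integer $m$, and an element $f$ of a countable dense subset of $L^2(\Omega;\R)$. Let $\mathcal G$ be the set of pairs $(\alpha,r)\in I\times L^2(\Omega;\R)$ such that $\|r\|_{L^2}\le m$,
\begin{equation}\label{jump}
\Big|\int_\Omega r\dv\Psi\Big|\le m\big(\|\Psi\|_{L^2(\Omega)}+\|\Psi\|_{L^2(\Sigma_\alpha)}\big)\qquad\text{for all }\Psi\in C^\infty(\overline\Omega;\R^n),
\end{equation}
and such that $w=r+\varphi\log|a-\alpha|$ satisfies
\begin{equation}\label{mode}
w=0\ \text{ in }\omega,\qquad L_\alpha w=0\ \text{ in }\Omega,\qquad\int_\Omega wf\ge1 .
\end{equation}
By \eqref{collar}, the maps $\alpha\mapsto\varphi\log|a-\alpha|\in L^2(\Omega)$ and $\alpha\mapsto\|\Psi\|_{L^2(\Sigma_\alpha)}$ are continuous on $I$. Hence $\mathcal G$ is compact when the ball of radius $m$ in $L^2$ carries its weak topology, which is metrizable. Its projection $P\subset I$ is therefore compact.

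The function $r$ of Lemma \ref{lem-mode} satisfies \eqref{jump} for large $m$, by integration by parts in each cell. So every blind level belongs to one of these countably many sets $P$, and one of them has positive measure. We fix it. Theorem \ref{cl-sel} provides a weakly Borel map $\alpha\mapsto r_\alpha$ on $P$ with $(\alpha,r_\alpha)\in\mathcal G$. It is strongly measurable because $L^2(\Omega)$ is separable. For $\chi\in L^\infty(P)$, we set
\[
w_\alpha=r_\alpha+\varphi\log|a-\alpha|,\qquad u[\chi]=\int_P\chi(\alpha)w_\alpha\,d\alpha .
\]

\smallskip
\noindent{\bf Step 2. The averages have finite energy.}
We claim that
\begin{equation}\label{avg}
u[\chi]\in H^1_0(\Omega),\qquad\|u[\chi]\|_{H^1}\le C\|\chi\|_{L^2(P)} .
\end{equation}
The coarea formula gives $\int_I\|\Psi\|^2_{L^2(\Sigma_\alpha)}\,d\alpha\le C\|\Psi\|^2_{L^2(\Omega)}$. By \eqref{jump} and the Cauchy--Schwarz inequality, the function $\tilde r=\int_P\chi(\alpha)r_\alpha\,d\alpha$ satisfies
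\[
\Big|\int_\Omega\tilde r\dv\Psi\Big|\le C\|\chi\|_{L^2(P)}\|\Psi\|_{L^2(\Omega)}\qquad\text{for all }\Psi\in C^\infty(\overline\Omega;\R^n).
\]
Thus its extension by zero lies in $H^1(\R^n)$, and \eqref{avg} holds for $\tilde r$.

The rest of $u[\chi]$ is $\varphi\cdot(q\circ a)$, where $q(s)=\int_P\chi(\alpha)\log|s-\alpha|\,d\alpha$. The derivative of $q$ is a multiple of the Hilbert transform of $\chi\mathbf 1_P$, so $q\in H^1_{\rm loc}(\R)$. Moreover $q$ is smooth outside $I$, while near $a^{-1}(I)$ the function $a$ can be used as a coordinate. Hence $\|\varphi\cdot(q\circ a)\|_{H^1}\le C\|\chi\|_{L^2(P)}$, and \eqref{avg} follows.

\smallskip
\noindent{\bf Step 3. Conclusion.}
Set $y_\chi(t)=u[e^{-\alpha t}\chi]$, where $\alpha$ is the integration variable. By \eqref{avg}, $y_\chi\in C^\infty(\R;H^1_0(\Omega))$. By \eqref{mode}, it vanishes in $\R\times\omega$ and, in the sense of distributions,
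\[
\rho\,\partial_t^2y_\chi-\dv(E\nabla y_\chi+\eta\nabla\partial_ty_\chi)=\int_Pe^{-\alpha t}\chi(\alpha)\,L_\alpha w_\alpha\,d\alpha=0 .
\]
So $(y_\chi,\partial_ty_\chi)$ is a classical trajectory of the semigroup. Its initial state lies in $\N$ by Lemma \ref{lem-dual}.

If this initial state is zero, then
\[
\int_Pe^{-\alpha t}\chi(\alpha)\Big(\int_\Omega w_\alpha f\Big)d\alpha=0\qquad\text{for all }t\ge0.
\]
The injectivity of the Laplace transform and the last condition in \eqref{mode} give $\chi=0$. We have thus embedded $L^\infty(P)$ linearly in $\N$, and Lemma \ref{lem-dual} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-loc}]
Take $\omega=\Omega\setminus\overline{B(x_0,2r)}$, and let $\alpha$ be a regular level lying strictly between the two sides of \eqref{moat}. The cell containing $x_0$ lies in $\{a>\alpha\}$, so it cannot meet the sphere of radius $r$. It is therefore contained in $B(x_0,r)$. Pick a sheet that borders it. The other cell bordered by this sheet lies in $\{a<\alpha\}$ and meets $B(x_0,r)$, so it is contained in $B(x_0,2r)$. The sheet is hidden. Hence almost every level in an interval is blind, and Theorem \ref{thm-neg} applies.

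In the polynomial example, $a$ equals $1+\varepsilon r^4$ at $x_0$, and it equals $1$ and $1+9\varepsilon r^4$ on the two spheres. So \eqref{moat} holds.
\end{proof}

\section{Approximate controllability}\label{sec-pos}

\begin{proof}[\bf Proof of Theorem \ref{thm-pos}]
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{thm-neg}. Assume (iii). By Lemma \ref{lem-dual}, we must show that $\N=\{0\}$.

Fix $X\in\N$ and a real $f\in L^2(\Omega)$. For Borel sets $J\subset\R$, define
\[
\mu(J)=[\mathbf 1_J(S)X,X],\qquad\nu(J)=\int_\Omega f\,\pi\mathbf 1_J(S)X .
\]
Then $\mu$ is a finite positive measure, $\nu$ is a complex measure, and $\|\mathbf 1_J(S)X\|\le C\mu(J)^{1/2}$. In particular $d\nu=g\,d\mu$ for some $g\in L^1(\mu)$. By Theorem \ref{cl-diff},
\[
g(\alpha)=\lim_{\delta\to0}\frac{\nu(J_\delta)}{\mu(J_\delta)}\qquad\text{for $\mu$-almost every }\alpha .
\]

Since $S$ has no eigenvalue, $\mu$ has no atom. The countable set of critical values is therefore $\mu$-negligible. Any other real number lies either in $\Reg$ or outside $a(\overline\Omega)$. In the second case, Lemma \ref{lem-supp} gives $\nu(J_\delta)=0$ for small $\delta$. It remains to study $g$ on $\Reg$. Write $\mu=\mu_{\rm ac}+\mu_{\rm s}$ for the Lebesgue decomposition.

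\begin{itemize}
\item[--] For $\mu_{\rm s}$-almost every $\alpha\in\Reg$, we have $\mu(J_\delta)/\delta\to\infty$. By \eqref{est-half},
\[
\frac{|\nu(J_\delta)|}{\mu(J_\delta)}\le C\Big(\frac{\delta}{\mu(J_\delta)}\Big)^{1/2}\longrightarrow0 .
\]
\item[--] For $\mu_{\rm ac}$-almost every $\alpha\in\Reg$, the ratio $\mu(J_\delta)/\delta$ has a positive limit, and $\alpha$ is not blind by (iii). By \eqref{est-one},
\[
\frac{|\nu(J_\delta)|}{\mu(J_\delta)}\le\frac{C\delta}{\mu(J_\delta)^{1/2}}\longrightarrow0 .
\]
\end{itemize}
Thus $g=0$ almost everywhere for $\mu$, and $\int_\Omega f\,\pi X=\nu(\R)=0$. As $f$ is arbitrary, $\pi X=0$ for every $X\in\N$. Since $RX=(\pi RX,\pi X)$ and $RX\in\N$, we get $RX=0$, and hence $X=0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-geom}]
For $\alpha\in\Reg$ and $k\ge1$, put
\[
\lambda_k(\alpha)=\inf_V\ \max_{w\in V\setminus\{0\}}\frac{\int_{\{a<\alpha\}}\eta(\alpha-a)|\nabla w|^2}{\int_{\{a<\alpha\}}\rho|w|^2},
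\]
where $V$ ranges over the $k$-dimensional subspaces of $C_c^\infty(\Omega)$ on which the denominator is positive definite. By reflection across the sheets, the restrictions of $C_c^\infty(\Omega)$ are dense in the direct sum of the spaces $H^1_*(U)$, $U\subset\{a<\alpha\}$. The solution operator constructed in Section \ref{sec-cell} is compact and takes its values in $H^1_*(U)$. The min-max principle therefore shows that, for the density $\kappa\rho$, some cell of level $\alpha$ is resonant exactly when $\lambda_k(\alpha)=\kappa\alpha^2$ for some $k$.

For fixed $V$, the definiteness condition is open in $\alpha$ and the maximum is continuous. So $\lambda_k$ is upper semicontinuous on $\Reg$. For fixed $k$, the Borel sets $\{\alpha:\lambda_k(\alpha)=\kappa\alpha^2\}$ are pairwise disjoint as $\kappa$ varies, and at most countably many have positive measure. Let $\mathcal K$ collect these values of $\kappa$ over all $k$. Assertion (i) now follows from Theorem \ref{thm-pos}.

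In (ii), Hypothesis \ref{hyp} holds for every $\omega$. If every regular level has only two cells, one of them meets $\omega$ and borders all sheets, so (i) gives controllability. Suppose instead that some $\alpha\in\Reg$ has at least three cells. Choose a sheet, a cell $U_0$ that it does not border, and a ball $\omega$ with closure in $U_0$. By \eqref{collar}, all levels close to $\alpha$ then have a hidden sheet, and Theorem \ref{thm-neg} applies.
\end{proof}

\section{Detailed spectral analysis}\label{sec-detail}

\subsection{Proof of Lemma \ref{lem-cell}}\label{sec-cell}
We work with real functions and set $d=|a-\alpha|$. We first show that for $f\in L^2(U)$ there is a unique $w\in H^1_*(U)$ such that
\begin{equation}\label{coerc}
\int_U\big(\eta d\,\nabla w\cdot\nabla z+\alpha^2\rho\,wz\big)=\int_Ufz\quad\text{for all }z\in H^1_*(U),\qquad\|w\|_{H^1}\le C\|f\|_{L^2}.
\end{equation}
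This gain of regularity is classical for operators degenerating on a smooth boundary \cite{BG}. Our cells have corners, so we give a proof by one-sided translations, in the spirit of \cite{Sav}.

Uniqueness follows by taking $z=w$. For existence, let $0<\varepsilon\le1$ and
\[
Q(w,z)=\int_U\eta(d+\varepsilon)\nabla w\cdot\nabla z,\qquad Q(w)=Q(w,w).
\]
The Lax--Milgram theorem solves the problem with $d+\varepsilon$ in place of $d$. Its solution $w\in H^1_*(U)$ satisfies
\begin{equation}\label{apriori}
Q(w)+\|w\|_{L^2}^2\le C\|f\|^2_{L^2}.
\end{equation}

Let $\zeta$ be a smooth function with $0\le\zeta\le1$, equal to $1$ on $[0,\varepsilon_0/2]$ and to $0$ on $[3\varepsilon_0/4,\infty)$. Let $\Phi_\tau$, $\tau\ge0$, be the flow of $\sgn(a-\alpha)\zeta(d)Y$ in $U$. This field is tangent to $\partial\Omega$ and points into $U$ along the sheets. Hence $w_\tau=w\circ\Phi_\tau$ belongs to $H^1_*(U)$, and
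\[
\|w-w_\tau\|_{L^2}\le C\tau\|\nabla w\|_{L^2}.
\]
For small $\tau$ we have $\Phi_\tau(U)=U\cap\{d>\tau\}$. On this set $d\circ\Phi_\tau^{-1}\le d$, and $d\circ\Phi_\tau^{-1}=d-\tau$ where $d<\varepsilon_0/2$. A change of variables gives
\[
Q(w_\tau)\le(1+C\tau)\Big(Q(w)-\tau\int_{U\cap\{\tau<d<\varepsilon_0/2\}}\eta|\nabla w|^2\Big).
\]
On the other hand, by convexity, the equation and \eqref{apriori},
\[
Q(w)-Q(w_\tau)\le2Q(w,w-w_\tau)=2\int_U(f-\alpha^2\rho w)(w-w_\tau)\le C\tau\|f\|_{L^2}\|\nabla w\|_{L^2}.
\]
Combine these inequalities, divide by $\tau$ and let $\tau\to0$. Since \eqref{apriori} controls $\nabla w$ where $d\ge\varepsilon_0/2$, we obtain
\[
\|\nabla w\|_{L^2}^2\le C\|f\|_{L^2}\|\nabla w\|_{L^2}+C\|f\|_{L^2}^2,
\]
uniformly in $\varepsilon$. A weak limit as $\varepsilon\to0$ solves \eqref{coerc}.

Write $w=\mathsf Gf$. The operator $\mathsf G$ is symmetric and compact in $L^2(U)$. If $a>\alpha$ in $U$, then \eqref{coerc} proves the lemma, with $K(U)=\{0\}$. If $a<\alpha$ in $U$, the equation to be solved is
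\[
Z-2\alpha^2\mathsf G(\rho Z)=-\mathsf Gf .
\]
The operator $Z\mapsto\mathsf G(\rho Z)$ is compact and self-adjoint in $L^2(U,\rho\,dx)$, and $K(U)$ is its eigenspace for the eigenvalue $1/(2\alpha^2)$. For $w\in K(U)$ we have $2\alpha^2\int_U\rho w\,\mathsf Gf=\int_Ufw$. The Fredholm alternative concludes the proof.\qed

\subsection{Proof of Lemma \ref{lem-uc}}
We may assume that $w$ is real. As in axially symmetric potential theory \cite{Wei}, we remove the degeneracy by adding one variable.

Use normal coordinates $(s,x')\in[0,s_0)\times\R^{n-1}$ centred at $x_0$, where $s$ is the distance to $\{a=\alpha\}$ on the side $a<\alpha$. The Euclidean metric is $ds^2+\gamma_{jk}(s,x')\,dx'_jdx'_k$, and we may assume $\gamma_{jk}(0,0)=\delta_{jk}$. The function $\eta(\alpha-a)/s$ is smooth and positive up to $s=0$. So the equation takes the form
\[
w_{ss}+\frac{w_s}{s}+\sum_{j,k}\gamma^{jk}\partial_j\partial_kw+b\cdot\nabla w+\frac cs\,w=0,
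\]
with $b$ and $c$ smooth up to $s=0$. The substitution $w=e^{-sc}v$ cancels the singular potential and gives
\[
v_{ss}+\frac{v_s}{s}+\sum_{j,k}\gamma^{jk}\partial_j\partial_kv+b'\cdot\nabla v+c'v=0,
\]
with $b'$ and $c'$ smooth up to $s=0$.

Put $V(\xi,x')=v(|\xi|,x')$ for $\xi\in\R^2$. Off the axis $\{\xi=0\}$, the function $V$ belongs to $H^1$ and solves an elliptic equation with principal part
\[
\Delta_\xi+\sum_{j,k}\gamma^{jk}(|\xi|,x')\partial_j\partial_k .
\]
The leading coefficients are Lipschitz and the others are bounded. The axis has codimension two, hence zero $H^1$ capacity. So $V$ is an $H^1$ weak solution in a full neighbourhood of the origin of $\R^{n+1}$. Elliptic regularity gives $V\in W^{2,p}_{\rm loc}$ for all $p<\infty$. In particular $V$ is $C^1$, and the trace assumption says that $V=0$ on the axis.

Suppose that $V$ is not identically zero near the origin. By Theorem \ref{cl-uc}, it does not vanish there to infinite order. Consequently there are radii $r_j\to0$ such that
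\[
\|V\|_{L^2(B_{2r_j})}\le C\|V\|_{L^2(B_{r_j})}.
\]
Normalize the functions $V(r_j\,\cdot)$ to have norm one in $L^2(B_1)$. By interior estimates, a subsequence converges in $C^1(\overline{B_{3/2}})$ to a nonzero harmonic function $V_\infty$. This function is radial in $\xi$ and vanishes on the axis. Being analytic, it has an expansion $\sum_{k\ge0}|\xi|^{2k}p_k(x')$ near the origin, with
\[
p_0=0,\qquad4(k+1)^2p_{k+1}=-\Delta_{x'}p_k .
\]
Hence $V_\infty=0$, a contradiction.\qed

\subsection{Proof of Lemma \ref{lem-log}}
The function $s\log|s|$ belongs to $H^1_{\rm loc}(\R)$. In view of \eqref{collar}, $F$ belongs to $H^1(\Omega)^n$ and has compact support, and $g_\varphi\in L^2(\Omega)$. We compute
\[
\eta(a-\alpha)\nabla\ell_\delta=\eta\varphi\nabla a\,\mathbf 1_{\{|a-\alpha|>\delta\}}+\eta(a-\alpha)\log\max(|a-\alpha|,\delta)\,\nabla\varphi .
\]
Using $\int_0^\delta\log^2(s/\delta)\,ds=2\delta$ and $\int_\delta^\infty s^{-2}\,ds=\delta^{-1}$, we obtain
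\begin{equation}\label{logconv}
\|\eta(a-\alpha)\nabla\ell_\delta-F\|_{L^2}+\|\ell_\delta-\ell\|_{L^2}\le C\delta^{1/2},\qquad\|\ell_\delta\|_{H^1}\le C\delta^{-1/2}.
\end{equation}
This proves (ii). Letting $\delta\to0$ in $L_\alpha\ell_\delta$ proves (i).

For (iii), let $K$ be the direct sum of the real parts of the spaces $K(U)$, viewed as a finite-dimensional subspace of $L^2(\Omega;\R)$. The functions $g_\varphi$ form a linear space. Their projections fill $K$ provided that no nonzero $w\in K$ is orthogonal to all of them.

Let $w\in K$, so that $w=0$ in $\{a>\alpha\}$, and let $U\subset\{a<\alpha\}$ be a cell. We have $B_\alpha^U(w,\ell_\delta)=0$. By \eqref{logconv}, this gives
\[
\int_U(F\cdot\nabla w+\alpha^2\rho\,\ell w)=0 .
\]
On $\partial U\cap\Omega$, the outer normal is $\nabla a/|\nabla a|$ and $F=\eta\varphi\nabla a$. Green's formula, summed over these cells, yields
\[
\int_\Omega g_\varphi w=-\int_{\Sigma_\alpha}\eta\varphi|\nabla a|\,w^-\,dS,
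\]
where $w^-$ is the trace from the side $a<\alpha$. If this vanishes for all $\varphi$, then $w^-=0$. Every cell borders a sheet, so Lemma \ref{lem-uc} shows that $w$ vanishes on an open subset of every cell. Theorem \ref{cl-uc} then gives $w=0$.\qed

\subsection{Proof of Proposition \ref{prop-N}}

\noindent{\bf Proof of (i).}
An eigenvector of $R$ in $\N$ has the form $(u,-\alpha u)$, where $\alpha\in\mathbb C\setminus\{0\}$ and $u\in H^1_0(\Omega)$ satisfies
\[
L_\alpha u=0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\omega .
\]
Where $a\ne\alpha$, we may divide the equation by $\eta(a-\alpha)$ and use Theorem \ref{cl-uc}. This gives $u=0$ if $\alpha\notin a(\Omega)$.

Suppose that $\alpha\in a(\Omega)$. Let $\theta$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Test the equation with $\bar u\,\theta((a-\alpha)/\delta)$. The term in which $\theta$ is differentiated is bounded by
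\[
C\int_{\{-2\delta\le a-\alpha\le-\delta\}}|u||\nabla u|,
\]
which tends to zero with $\delta$. In the limit,
\[
\int_{\{a\ge\alpha\}}\big(\eta(a-\alpha)|\nabla u|^2+\alpha^2\rho|u|^2\big)=0,
\]
so $u=0$ almost everywhere in $\{a\ge\alpha\}$.

Let $U$ be a component of $\{x\in\Omega:a(x)<\alpha\}$. If $U$ meets $\omega$, then $u=0$ in $U$ by Theorem \ref{cl-uc}. Assume that it does not. The set $\partial U\cap\Omega$ is nonempty and $a=\alpha$ on it, so $a$ is not constant in $U$.

If $\nabla a$ vanished everywhere on $\partial U\cap\Omega$, the nonempty set $U\cap\{\nabla a\ne0\}$ would be open and closed in $\{x\in\Omega:\nabla a\ne0\}$. It would contain a component of that set, contrary to Hypothesis \ref{hyp}. Hence $\nabla a(x_0)\ne0$ at some $x_0\in\partial U\cap\Omega$.

Since $u\in H^1(\Omega)$ vanishes in $\{a>\alpha\}$, its trace on $\{a=\alpha\}$ is zero near $x_0$. Lemma \ref{lem-uc} and Theorem \ref{cl-uc} give $u=0$ in $U$. Thus $u=0$ in $\Omega$.

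\smallskip
\noindent{\bf Proof of (ii).}
Fix a number $c>\max_{\overline\Omega}a$ and set $[\cdot,\cdot]=cG_0+G_1$. By Lemma \ref{lem-wp}, $R$ is symmetric for this form. For $X=(u,v)$,
\[
[X,X]=\int_\Omega\big(\eta(c-a)|\nabla u|^2+\rho|v+cu|^2\big)-c^2\int_\Omega\rho|u|^2 .
\]
The first integral is the square of an equivalent Hilbert norm on $H$, and the second is a compact form. With respect to this norm, the restriction of $[\cdot,\cdot]$ to $\N$ is represented by $I-\mathsf K$, with $\mathsf K$ compact and self-adjoint.

The kernel of $I-\mathsf K$ is $\{X\in\N:[X,\N]=0\}$. It has finite dimension and is invariant under $R$, so it is trivial by (i). Thus $I-\mathsf K$ is invertible and has a finite number $m$ of negative eigenvalues, counted with multiplicity. By Theorem \ref{cl-pon}, $R$ has an invariant subspace of dimension $m$ in $\N$. Using (i) again, we get $m=0$. Hence $I-\mathsf K$ is positive and invertible, which proves (ii).\qed

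\section{Further remarks and conclusion}\label{sec-rem}

Theorems \ref{thm-neg} and \ref{thm-pos} show that approximate controllability of \eqref{main} is decided by the level sets of $E/\eta$. Neither the control time nor the rays of the undamped equation play a role. We end with three remarks.

\begin{itemize}
\item {\bf One space dimension.} Let $\Omega=(0,1)$ and $\omega=(p,q)$ with $0<p<q<1$. Suppose that $a$ has finitely many critical points, all nondegenerate and different from $p$ and $q$. A critical point in $\Omega\setminus\omega$ creates, at an interval of nearby levels, two sheets on the same side of $\omega$, and the farther one is hidden. If there is no such point, Hypothesis \ref{hyp} holds and almost every level has no hidden sheet. So, for $\kappa\notin\mathcal K$, the system is approximately controllable exactly when $a$ is monotone on each side of $\omega$.

This covers the compressible Navier--Stokes system in mass coordinates,
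\[
v_t=u_x,\qquad u_t+P(x,v)_x=\big(\mu(x,v)u_x/v\big)_x,
\]
linearized at a rest state $\bar v(x)$, with fixed walls and fixed total volume. Here $\rho=1$, $E=-\partial_vP(x,\bar v)$ and $\eta=\mu(x,\bar v)/\bar v$.

\smallskip
\item {\bf Holmgren's theorem.} The example in Corollary \ref{cor-loc} has analytic coefficients. This does not contradict Holmgren's theorem, because the principal part of the equation is $-\eta\,\partial_t\Delta$, for which every cylinder $\R\times\Gamma$ is characteristic. The example satisfies the boundary condition, has finite energy and decays exponentially as $t\to+\infty$.

\smallskip
\item {\bf What is not proved.} Hypothesis \ref{hyp} is used only in the positive direction, to exclude unobservable spectrum at the critical values. We do not know whether it can be dropped. We also give no example in which the resonant levels have positive measure, that is, in which the exceptional set $\mathcal K$ is needed. The vector equations of viscoelasticity are not treated here.
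\end{itemize}

\appendix

\section{Proof of the well-posedness result}\label{app-wp}

\begin{proof}[\bf Proof of Lemma \ref{lem-wp}]
The operator $-\A$ is associated with the continuous form on $H^1_0(\Omega)^2$ given by
\[
\mathfrak a(X,X')=-\int_\Omega E\nabla v\cdot\nabla\bar u'+\int_\Omega(E\nabla u+\eta\nabla v)\cdot\nabla\bar v' .
\]
We have $\Re\,\mathfrak a(X,X)=\int_\Omega\eta|\nabla v|^2\ge0$, and $\Re\,\mathfrak a(X,X)+\|X\|^2$ controls the squared norm of $H^1_0(\Omega)^2$. Hence $\A$ generates an analytic semigroup of contractions.

The equation $\A(\tilde u,\tilde v)=(u,v)$ amounts to $\tilde v=u$ and $\dv(E\nabla\tilde u)=\rho v-\dv(\eta\nabla u)$. The Lax--Milgram theorem gives the bounded inverse $R$.

An integration by parts shows that $G_0(\A X,X')=G_1(X,X')$ for $X\in D(\A)$ and $X'\in H$. Equivalently, $G_0(X,X')=G_1(RX,X')$ on $H$. Since $G_0$ and $G_1$ are Hermitian, $R$ is symmetric for $G_1$. Consequently
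\[
G_0(RX,X')=G_1(RX,RX')=G_0(X,RX').\qedhere
\]
\end{proof}

\section{Classical results used in the proofs}\label{app-cl}

\begin{theorem}[Unique continuation; {\cite[Section 17.2]{Hor}}]\label{cl-uc}
Let $O\subset\R^d$ be open and connected, and let $(g^{jk})$ be a real, symmetric, positive definite, locally Lipschitz matrix. Suppose that $w\in H^2_{\rm loc}(O)$ satisfies, locally in $O$,
\[
\Big|\sum_{j,k}g^{jk}\partial_j\partial_kw\Big|\le C(|w|+|\nabla w|).
\]
If, at some point $x_0\in O$, $\|w\|_{L^2(B(x_0,r))}=O(r^m)$ for every $m$, then $w=0$ in $O$. When the operator is $\Delta$ and $w$ vanishes on a nonempty open set, the conclusion also holds for $w$ with values in $\ell^2$.
\end{theorem}

The last assertion has the same proof as the scalar one. That proof rests on the Carleman estimate
\[
\tau^3\|e^{\tau\psi}z\|_{L^2}^2+\tau\|e^{\tau\psi}\nabla z\|_{L^2}^2\le C\|e^{\tau\psi}\Delta z\|_{L^2}^2,
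\]
valid for large $\tau$, a suitable weight $\psi$ and compactly supported $z$. One sums this estimate over the components.

\begin{theorem}[Pontryagin; {\cite[Chapter IX]{Bog}}]\label{cl-pon}
Let $\mathsf J$ be a bounded invertible self-adjoint operator in a complex Hilbert space, whose negative spectral subspace has finite dimension $m$. Every bounded operator that is symmetric for the form $\langle\mathsf J\cdot,\cdot\rangle$ has an invariant subspace of dimension $m$.
\end{theorem}

\begin{theorem}[Differentiation of measures; {\cite[Chapter 2]{Mat}}]\label{cl-diff}
Let $\mu=\mu_{\rm ac}+\mu_{\rm s}$ be a finite positive Borel measure on $\R$, let $g\in L^1(\mu)$, and put $J_\delta=[\alpha-\delta,\alpha+\delta]$. As $\delta\to0$, the average $\mu(J_\delta)^{-1}\int_{J_\delta}g\,d\mu$ tends to $g(\alpha)$ for $\mu$-almost every $\alpha$. The ratio $\mu(J_\delta)/\delta$ tends to $+\infty$ for $\mu_{\rm s}$-almost every $\alpha$, and to a finite positive limit for $\mu_{\rm ac}$-almost every $\alpha$.
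\end{theorem}

\begin{theorem}[Borel selection; {\cite[Theorem 18.18]{Kec}}]\label{cl-sel}
A compact subset of a product of two compact metric spaces contains the graph of a Borel map defined on its projection to the first factor.
\end{theorem}

\end{document}
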